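\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
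\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Twisted Cubics on Cubic Fourfolds without Wall-Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Pertusi and Zhao identified the Fano variety of lines and the Lehn--Lehn--Sorger--van Straten eightfold of a cubic fourfold with moduli spaces of Bridgeland stable objects in the Kuznetsov component. We give a short proof of both results with no wall-crossing in tilt stability. A count of ranks shows that the objects attached to twisted cubics are, up to shift, simple objects of the heart. The stability of the projections of points then shows that the stability condition does not depend on the line used to construct it.
\end{abstract}

\maketitle

\section{Introduction}

Rational curves of low degree on a smooth complex cubic fourfold $Y$ give rise to two hyperk\"ahler manifolds. The first is the Fano variety $F_Y$ of lines \cite{BD}. The second, defined when $Y$ contains no plane, is the eightfold $M_Y$ which Lehn, Lehn, Sorger and van Straten obtained by contracting the space of twisted cubics \cite{LLSvS}.

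Both are explained by the K3 category $\Ku(Y)$ in Kuznetsov's decomposition
\[\Db(Y)=\langle \Ku(Y),\cO_Y,\cO_Y(1),\cO_Y(2)\rangle\]
(see \cite{Kuz10}). Let $\sigma$ be any of the stability conditions on $\Ku(Y)$ constructed by Bayer, Lahoz, Macr\`i and Stellari \cite{BLMS}, and write $M_\sigma(v)$ for the moduli space of $\sigma$-stable objects of class $v$. A line $\ell\subset Y$ determines an object $P_\ell\in\Ku(Y)$ of class $\lambda_1+\lambda_2$, and a twisted cubic $C\subset Y$ determines an object $F'_C\in \Ku(Y)$ of class $2\lambda_1+\lambda_2$. The definitions are recalled below. We give a simpler proof of the two theorems of Li, Pertusi and Zhao \cite{LPZ}, of which the second is their main result.

\begin{thm}\label{thm:lines}
Let $Y$ be a smooth cubic fourfold. All the objects $P_\ell$ are $\sigma$-stable, and $M_\sigma(\lambda_1+\lambda_2)\cong F_Y$.
\end{thm}

\begin{thm}\label{thm:main}
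Let $Y$ be a smooth cubic fourfold which contains no plane. All the objects $F'_C$ are $\sigma$-stable, every point of $M_\sigma(2\lambda_1+\lambda_2)$ is of this form, and $M_\sigma(2\lambda_1+\lambda_2)\cong M_Y$.
\end{thm}

\noindent\textbf{Strategy.}
The heart of $\sigma$ is obtained by embedding $\Ku(Y)$ in the derived category of Clifford modules on $\PP^3$, tilting twice, and restricting. We use two features of this construction. Since the t-structure restricts to $\Ku(Y)$, the two pieces into which the second tilt cuts an object of $\Ku(Y)$ lie again in $\Ku(Y)$. Moreover, on $\Ku(Y)$ the imaginary part of the central charge is a negative multiple of the rank of the Clifford module. The image of $F'_C$ has rank zero. So its stability reduces to excluding proper subobjects which lie in $\Ku(Y)$ and have non-positive rank, and this takes one long exact sequence.

\medskip
\noindent\textbf{Related works.}
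For very general $Y$, the two theorems are due to \cite[Appendix]{BLMS} and \cite{LLMS}. The only earlier proof we know for arbitrary $Y$ is that of \cite{LPZ}. It lists the numerical walls in tilt stability, classifies the tilt-semistable objects of negative rank and discriminant zero, proves stability in the large volume limit, and then crosses three walls. It also uses openness of stability in families \cite{BLMNPS} to change the line defining the embedding. None of these steps is needed here, and no result of \cite{LPZ} is assumed.

Several ingredients do come from earlier work. The Clifford modules attached to lines and to aCM cubics are computed as in \cite{LPZ}, and the exclusion of subsheaves of degree three in Proposition \ref{prop:acm} has its counterpart in their large volume step. At their last two walls, they also exploit the fact that destabilizing factors lie in $\Ku(Y)$. The same authors express the central charge through the rank in \cite[Section 2]{LPZ22}. The relation between non-CM cubics and points is due to Addington and Lehn \cite{AL}. Our use of points as test objects imitates \cite[Lemma 10.1]{Bri08}, and the last step of Proposition \ref{prop:line} is a variant of \cite[Lemma 6.4]{Bri07} and its refinement in \cite{FLZ}. The passage from stability to moduli spaces is the standard one of \cite{LLMS,LPZ}, with the same inputs as in \cite{LPZ}, namely \cite{LLSvS}, \cite{AL} and Theorem \ref{thm:moduli} below.

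The argument also shows that the projection of a point is $\sigma$-stable on every smooth cubic fourfold. For very general cubics containing a plane, a stability condition with this property was found by Ouchi \cite{Ouchi}.

\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{sec:prelim} states the results that we quote. In Section \ref{sec:cubics} we establish a stability criterion, apply it to points and to aCM cubics, and deduce Theorem \ref{thm:main}. Theorem \ref{thm:lines} is proved in Section \ref{sec:lines}.

\section{The Kuznetsov component and its stability conditions}\label{sec:prelim}

This section contains only known material: first the construction of $\sigma$, then the objects attached to twisted cubics. Functors are derived, $\cH^i$ denotes a cohomology sheaf, and $\LL$, $\RR$ denote left and right mutations.

\subsection{The stability conditions}

The Serre functor of $\Ku(Y)$ is $[2]$. For $i=1,2$, let $\lambda_i$ be the class of the image of $\cO_\ell(i)$ under the left adjoint of the inclusion $\Ku(Y)\subset\Db(Y)$, where $\ell$ is a line. For the Mukai pairing $-\chi$ we have $\lambda_1^2=\lambda_2^2=2$ and $(\lambda_1,\lambda_2)=-1$.

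Fix a line $L\subset Y$ which lies on no plane of $Y$. Let $\rho\colon\tilde Y\to Y$ be its blow-up. Projection from $L$ gives a $\PP^2$-bundle $q\colon\mathrm{Bl}_L\PP^5\to\PP^3$, which restricts to a conic fibration $\pi\colon\tilde Y\to\PP^3$. Let $H$ and $h$ be the hyperplane classes of $\PP^5$ and $\PP^3$. The even and odd parts of the Clifford algebra of $\pi$ are
\[\cB_0\cong\cO\oplus\cO(-h)\oplus\cO(-2h)^{\oplus2},\qquad
\cB_1\cong\cO^{\oplus2}\oplus\cO(-h)\oplus\cO(-2h),\]
and one sets $\cB_{j+2}=\cB_j(h)$. On $\tilde Y$ there is a right $\pi^*\cB_0$-module $\cE$, locally free of rank two over $\cO_{\tilde Y}$, with the following resolution on $\mathrm{Bl}_L\PP^5$ (see \cite{Kuz08} and \cite[Section 7]{BLMS}):
\begin{equation}\label{eq:res}
0\to q^*\cB_{-1}(-2H)\to q^*\cB_0(-H)\to\cE\to0.
\end{equation}
Consider the functor
\[\Xi\colon\Db(Y)\to\Db(\PP^3,\cB_0),\qquad \Xi(F)=\pi_*(\rho^*F\otimes\cE(h))[1].\]
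Pushing forward twists of \eqref{eq:res} gives
\begin{equation}\label{eq:values}
\Xi(\cO_Y(-1))=\cB_{-1},\qquad \Xi(\cO_Y)=0,\qquad \Xi(\cO_Y(1))=\cB_2[1].
\end{equation}

For $E\in\Db(\PP^3,\cB_0)$, viewed as a complex of $\cO_{\PP^3}$-modules, define the numbers
\[r(E)=\rk E,\qquad c(E)=\ch_1(E(h)),\qquad d(E)=\ch_2(E(h))-\tfrac{11}{32}\rk E.\]
The triple $(r,c,d)$ is denoted $\ch^{-1}_{\cB_0,\le2}$ in \cite{LPZ}. It equals $(4,3,\frac98)$ for $\cB_2$ and $(4,-3,\frac98)$ for $\cB_{-1}$.

Let $\cC=\Coh^{-1}(\PP^3,\cB_0)$ be the first tilt. Its objects $E$ have cohomology only in degrees $-1$ and $0$. The module $\cH^{-1}(E)$ is torsion free with Harder--Narasimhan slopes $c/r\le0$, while $\cH^0(E)$ has slopes $c/r>0$, torsion having slope $+\infty$. Fix $0<\alpha<\frac14$ and set
\[Z=c+i\big(d-\tfrac{\alpha^2}{2}r\big).\]
The \emph{tilt slope} of $E\in\cC$ is $\Im Z(E)/c(E)$, or $+\infty$ if $c(E)=0$. We use the following facts from \cite{BLMS}.

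\begin{enumerate}
\item[(B1)] The functor $\Xi$ restricts to an equivalence of $\Ku(Y)$ with $\cK:=\langle\cB_1,\cB_2,\cB_3\rangle^\perp$ (Proposition 7.7). The Serre functor of $\Db(\PP^3,\cB_0)$ is $-\otimes_{\cB_0}\cB_{-3}[3]$. In particular,
\begin{equation}\label{eq:serre}
\Hom(E,\cB_{-1}[1])\cong\Hom(\cB_2,E[2])^*.
\end{equation}

\item[(B2)] The rank of a $\cB_0$-module is divisible by $4$, and slope-semistable torsion free modules satisfy the Bogomolov inequality $c^2\ge2rd$ (Remark 8.4 and Theorem 8.3).

\item[(B3)] The pair $(\cC,iZ)$ is a weak stability condition. Thus $c\geq0$ on $\cC$, with $\Im Z\ge0$ when $c=0$, and Harder--Narasimhan filtrations for the tilt slope exist. Tilt-semistable objects satisfy $c^2\ge2rd$, and $\cB_{-1}[1]$ is tilt-stable of negative slope (Proposition 9.3 and the proof of Theorem 1.2).

\item[(B4)] Let $\cT$ and $\cF$ consist of the objects of $\cC$ whose Harder--Narasimhan factors have tilt slope $>0$ and $\le0$, respectively. Put $\cA=\langle\cF[1],\cT\rangle\cap\cK$. Then $(\cA,Z)$ is a Bridgeland stability condition on $\cK$ (proof of Theorem 1.2).

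\item[(B5)] On $\Ku(Y)$, the map $(r,c,d)\circ\Xi$ vanishes on classes orthogonal to $\lambda_1$ and $\lambda_2$. It sends $\lambda_1$ to $(4,3,-\frac78)$ and $\lambda_2$ to $(-8,0,\frac74)$ (Proposition 9.10 and its proof).
\end{enumerate}

We write $\sigma_L$ for the stability condition on $\Ku(Y)$ corresponding to $(\cA,Z)$. In the two theorems, $\sigma=\sigma_L$ for arbitrary $L$ and $\alpha$ as above. By (B5), the central charge of $\sigma_L$ does not depend on $L$, and
\begin{equation}\label{eq:rank}
d=-\tfrac7{32}\,r,\qquad \Im Z=-\big(\tfrac7{32}+\tfrac{\alpha^2}2\big)\,r\qquad\text{on }\cK.
\end{equation}

We can choose $L$ disjoint from any given closed subset of $Y$ of dimension at most two. Indeed, the lines through a point of $Y$ form a curve, except for finitely many points where they form a surface \cite[Section 2]{CS}. As $\dim F_Y=4$, a general line misses both the given subset and the finitely many planes of $Y$.

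Finally, let $\Stab^\dagger(\Ku(Y))$ be the connected component of the space of numerical stability conditions which contains $\sigma$. Moduli spaces are always taken with a fixed phase.

\begin{thm}[{\cite[Theorem 29.2]{BLMNPS}}]\label{thm:moduli}
Let $v$ be a primitive numerical class with $v^2\ge-2$, and let $\tau\in\Stab^\dagger(\Ku(Y))$ be $v$-generic. Then $M_\tau(v)$ is a connected smooth projective hyperk\"ahler variety of dimension $v^2+2$.
\end{thm}

\subsection{Objects attached to twisted cubics and points}\label{sec:objects}

Let $\pr=\RR_{\cO_Y(-1)}\LL_{\cO_Y}\LL_{\cO_Y(1)}$. It is a Fourier--Mukai functor, and it is the projection to $\Ku(Y)$ for the decomposition
\[\Db(Y)=\langle\cO_Y(-1),\Ku(Y),\cO_Y,\cO_Y(1)\rangle.\]
For a point $y\in Y$ put $K_y=\pr(\cO_y)[-2]$. The two left mutations send $\cO_y[-2]$ to the sheaf $N_y=\ker(\cO_Y^{\oplus5}\twoheadrightarrow\cI_y(1))$. Since
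\[\RHom(N_y,\cO_Y(-1))=\RHom(\cO_y[-2],\cO_Y(-1))=\C[-2],\]
we get a triangle
\begin{equation}\label{eq:Ky}
\cO_Y(-1)[1]\to K_y\to N_y.
\end{equation}
The sheaf $N_y$ fails to be locally free exactly at $y$, so the $K_y$ are pairwise non-isomorphic.

Suppose now that $Y$ contains no plane. A \emph{twisted cubic} is a point of the component $M_3$ of the Hilbert scheme of $Y$ which contains the smooth twisted cubics. By \cite{LLSvS}, the varieties $M_3$ and $M_Y$ are smooth and projective, $\dim M_Y=8$, and there is a surjection $u\colon M_3\to M_Y$ with connected fibers. Each $C\in M_3$ spans a $\PP^3$, which meets $Y$ in a cubic surface $S$. This surface is integral, because $Y$ contains no plane. The curve $C$ is either arithmetically Cohen--Macaulay (aCM), or a plane cubic with one embedded point (non-CM).

The sheaf $\cI_{C/S}(2)$ is generated by its three-dimensional space of sections \cite[Section 2.2]{LLMS}. One sets
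\[F_C=\ker\big(\cO_Y^{\oplus3}\twoheadrightarrow\cI_{C/S}(2)\big),\qquad F'_C=\pr(F_C)\cong\pr(\cI_{C/S}(2))[-1].\]
The class of $F'_C$ is $2\lambda_1+\lambda_2$ (see \cite[Section 6]{LLMS}). We need three further facts.

\begin{enumerate}
\item[(C1)] If $C$ is aCM, then $F_C\in\Ku(Y)$, so $F'_C=F_C$ \cite[Lemma 2.3]{LLMS}.
\item[(C2)] For every $C$ we have $F'_C\cong\pr(\cI_{C/Y}(2))[-1]$. If $C$ is non-CM with embedded point $y$, then $F'_C\cong K_y$ \cite[Lemma 1]{AL}.
\item[(C3)] We have $F'_{C_1}\cong F'_{C_2}$ if and only if $u(C_1)=u(C_2)$ \cite[Proposition 2]{AL}.
\end{enumerate}
The projection used in \cite{AL} is $\LL_{\cO_Y(-1)}\circ\pr$. This makes no difference, as $\LL_{\cO_Y(-1)}$ is fully faithful on $\Ku(Y)$.

\section{Ranks and stability for twisted cubic curves}\label{sec:cubics}

In this section we prove Theorem \ref{thm:main}. We begin with a criterion for stability in rank zero and apply it to $K_y$. From this we deduce that $\sigma_L$ does not depend on $L$. We then treat aCM curves and identify the moduli space. Until Section \ref{sec:acm}, the cubic $Y$ may contain planes.

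\subsection{Stable objects of rank zero}

\begin{lem}\label{lem:zero}
\leavevmode
\begin{enumerate}
\item[(a)] If $E\in\cK$ and $r(E)=0$, then $d(E)=0$ and $c(E)$ is even.
\item[(b)] A sheaf in $\cK$ whose support has dimension at most one is zero.
\item[(c)] If $A\in\cA$, then $r(A)\le0$. If equality holds, then $A\in\cC[1]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:rank} we have $\ch_2(E(h))=d(E)=0$. Hence $c(E)^2/2$ is the second Chern class of $E(h)$, which is an integer.

(b) Such a sheaf $E$ has finite length by (a), and $H^0(E(-h))=\Hom(\cB_2,E)=0$.

(c) The inequality follows from \eqref{eq:rank}. Suppose that $r(A)=0$, and take the triangle $A'[1]\to A\to A''$ with $A'\in\cF$ and $A''\in\cT$. The function $\Im Z$ vanishes on $A$ and is non-negative on $\cF[1]$ and on $\cT$. So it vanishes on all Harder--Narasimhan factors of $A'$ and $A''$. Therefore $A'$ and $A''$, if nonzero, are tilt-semistable of slopes $0$ and $+\infty$.

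For $A''$ we have $c=0$ and $d=\alpha^2r/2$, so the inequality in (B3) gives $r=d=0$. Now $c=0$ implies that $\cH^0(A'')$ has dimension at most one, $r=0$ that $\cH^{-1}(A'')=0$, and $d=0$ that $A''$ has finite length. Since $A\in\cK$, we obtain from \eqref{eq:serre} an injection
\[H^0(A''(-h))=\Hom(\cB_2,A'')\hookrightarrow\Hom(\cB_2,A'[2])\cong\Hom(A',\cB_{-1}[1])^*.\]
The last space is zero, because $\cB_{-1}[1]$ is tilt-stable of negative slope. Thus $A''=0$.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $E$ be a nonzero object of $\cK\cap\cC$.
\begin{enumerate}
\item[(a)] There is an exact sequence $0\to T\to E\to Q\to0$ in $\cC$ with $T\in\cA$ and $Q[1]\in\cA$.
\item[(b)] Assume that $r(E)=0$, and that $E$ is the only nonzero subobject $T\subset E$ in $\cC$ with $T\in\cK$ and $r(T)\le0$. Then $E[1]$ is a simple object of $\cA$. In particular, $E$ is stable of phase $0$.
\end{enumerate}
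\end{lem}

\begin{proof}
(a) Take the sequence with $T\in\cT$ and $Q\in\cF$. Then $T$ and $Q[1]$ are the cohomology objects of $E$ for the heart $\langle\cF[1],\cT\rangle$. On the other hand, $\cA$ is the heart of a bounded t-structure on $\cK$, so $E$ has a filtration whose factors are objects of $\cA$ with decreasing shifts. Since $\cA\subset\langle\cF[1],\cT\rangle$, uniqueness of such filtrations shows that $T$ and $Q[1]$ lie in $\cA$.

(b) In the sequence of (a) we have $r(T)\le0$, so $T=0$ or $T=E$. In the second case Lemma \ref{lem:zero}(c) gives $E\in\cC\cap\cC[1]=0$, which is absurd. Hence $E[1]\in\cA$. In a short exact sequence in $\cA$ with middle term $E[1]$, all ranks are non-positive, hence zero. By Lemma \ref{lem:zero}(c) it is the shift of an exact sequence in $\cC$, so it is trivial by assumption.
\end{proof}

We will check the hypothesis of (b) with the following count.

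\begin{lem}\label{lem:count}
Let $0\to T\to E\to Q\to0$ be exact in $\cC$, and let $J$ be the image of $\cH^0(T)\to\cH^0(E)$. If $r(T)+r(\cH^{-1}(E))\le r(J)$, then $\cH^0(T)\cong J$ and $Q$ is the sheaf $\cH^0(E)/J$.
\end{lem}

\begin{proof}
The exact sequence
\[0\to\cH^{-1}(T)\to\cH^{-1}(E)\to\cH^{-1}(Q)\to\cH^0(T)\to J\to0\]
gives $r(\cH^{-1}(Q))=r(T)+r(\cH^{-1}(E))-r(J)\le0$. Being torsion free, $\cH^{-1}(Q)$ vanishes.
\end{proof}

\subsection{Points}

\begin{prop}\label{prop:point}
If $y\notin L$, then $K_y$ is $\sigma_L$-stable of phase $0$.
\end{prop}

\begin{proof}
By \eqref{eq:values}, the object $\Xi(N_y)=\Xi(\cI_y(1))[-1]$ is the fiber of the evaluation map
\[\cB_2=\pi_*\cE(h+H)\to\pi_*\big(\cE(h+H)|_y\big).\]
This map is surjective, because $\cE(h+H)$ is a quotient of $\pi^*\cB_2$ by \eqref{eq:res}. So $\Xi(N_y)$ is a submodule $I\subset\cB_2$ of finite colength, and \eqref{eq:Ky} gives a triangle
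\[\cB_{-1}[1]\to E\to I,\qquad E:=\Xi(K_y).\]
Thus $E\in\cK\cap\cC$ and $r(E)=0$.

Let $0\ne T\subset E$ in $\cC$, with $T\in\cK$ and $r(T)\le0$. Let $Q\in\cK$ be the quotient, and let $J\subset I$ be the image of $\cH^0(T)$. If $J=0$, then $T\to E$ factors through $\cB_{-1}[1]$. This is impossible, as $\Hom(T,\cB_{-1}[1])=0$ by \eqref{eq:serre}. Hence $r(J)=4$, and Lemma \ref{lem:count} gives $J\cong\cH^0(T)$ and $Q=I/J$. In particular, $c(J)>0$.

The sheaf $Q$ is torsion, so $c(Q)\ge0$, and $d(Q)=0$ by Lemma \ref{lem:zero}(a). Therefore
\[(r,c,d)(J)=\big(4,\ 3-c(Q),\ \tfrac98\big).\]
As $J$ is torsion free of the smallest possible rank, it is slope-semistable, and (B2) gives $c(J)^2\ge9$. It follows that $c(Q)=0$. Then $Q=0$ by Lemma \ref{lem:zero}(b), and Lemma \ref{lem:criterion}(b) applies.
\end{proof}

\subsection{Changing the line}

\begin{prop}\label{prop:line}
The stability condition $\sigma_L$ does not depend on $L$.
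\end{prop}

\begin{proof}
Let $\cA_1,\cA_2\subset\Ku(Y)$ be the hearts given by two lines $L_1,L_2$, and write $\cD_j^{\le n}$, $\cD_j^{\ge n}$ for the corresponding t-structures. The central charges agree, so we must show that $\cA_1=\cA_2$. Put $U=Y\setminus(L_1\cup L_2)$.

For $A\in\Ku(Y)$ set $A^\sharp=\LL_{\cO_Y(-1)}(A)[-2]$. This object is right orthogonal to $\cO_Y(-1)$, $\cO_Y$ and $\cO_Y(1)$. Since also $\RHom(K_y,\cO_Y(-1))=0$, we have
\begin{equation}\label{eq:fiber}
\RHom(K_y,A)=\RHom(K_y,A^\sharp[2])=\RHom(\cO_y,A^\sharp[4])\cong A^\sharp|_y,
\end{equation}
where $A^\sharp|_y$ is the derived fiber at $y$.

\smallskip
\emph{Step 1: if $A^\sharp|_U=0$, then $A=0$.}
Choose three linear forms with no common zero on $L_1\cup L_2$. Their Koszul complex becomes zero after tensoring with $A^\sharp$. As $H^*(A^\sharp(k))=0$ for $k=-1,0,1$, induction gives the same vanishing for all $k\ge-1$. So $A^\sharp=0$, and $A\in\langle\cO_Y(-1)\rangle\cap\Ku(Y)=0$.

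\smallskip
\emph{Step 2: if $A\in\cA_j$, then $A^\sharp|_U$ has cohomology only in degrees $0$ and $1$.}
For $y\in U$, the object $K_y[1]$ is simple in $\cA_j$ by Proposition \ref{prop:point}. Together with Serre duality, this gives $\Ext^i(K_y,A)=0$ for $|i|\ge2$. If $\Ext^{-1}(K_y,A)\ne0$, then $K_y[1]$ is a Jordan--H\"older factor of the first Harder--Narasimhan factor of $A$, which happens for only finitely many $y$. By \eqref{eq:fiber}, the object $A^\sharp|_U$ is locally a complex of vector bundles in degrees $-1,0,1$ whose first differential is generically injective, hence injective.

\smallskip
\emph{Step 3: conclusion.}
Let $A\in\cA_1$, and let $A^n$ be its cohomology objects with respect to $\cA_2$. By Step 2, the spectral sequence
\[E_2^{m,n}=\cH^m\big((A^n)^\sharp|_U\big)\ \Longrightarrow\ \cH^{m+n}(A^\sharp|_U)\]
is concentrated in the columns $m=0,1$, so it degenerates. Its limit lies in degrees $0$ and $1$, again by Step 2. Step 1 now gives $A^n=0$ for $|n|\ge2$. Thus $\cA_1\subset\cD_2^{\ge-1}\cap\cD_2^{\le1}$, and the same holds with the indices exchanged.

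Consider the truncation triangle $T[1]\to A\to G$, where $T\in\cA_2$ and $G\in\cD_2^{\ge0}\subset\cD_1^{\ge-1}$. Both $A$ and $G[-1]$ lie in $\cD_1^{\ge0}$, so $T[1]$ does too. Since $T\in\cD_1^{\le1}$, we get $T[1]\in\cA_1$. If $T\ne0$, then $Z(T)$ and $-Z(T)$ both have argument in $(0,\pi]$, which is impossible. Hence $A\in\cD_2^{\ge0}$. This proves $\cD_1^{\ge0}\subset\cD_2^{\ge0}$, and by symmetry the two t-structures coincide.
\end{proof}

In particular, $K_y$ is $\sigma$-stable of phase $0$ for every $y\in Y$.

\subsection{Arithmetically Cohen--Macaulay curves}\label{sec:acm}

\begin{prop}\label{prop:acm}
Assume that $Y$ contains no plane, and let $C$ be an aCM twisted cubic. Then $F'_C$ is $\sigma$-stable of phase $0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:line} we may take $L$ disjoint from $S$, hence from the span of $C$. Projection from $L$ then identifies $S$ with an integral cubic surface $S'\subset\PP^3$. By (C1) and \eqref{eq:values},
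\[E:=\Xi(F'_C)=\pi_*\big(\cI_{C/S}(2)\otimes\cE(h)\big)\]
is a torsion free $\cO_{S'}$-module of rank two. So $E\in\cK\cap\cC$, with $r(E)=0$ and $c(E)=6$.

Let $0\ne T\subset E$ in $\cC$, with $T\in\cK$ and $r(T)\le0$. We have $\cH^{-1}(T)\subset\cH^{-1}(E)=0$, so Lemma \ref{lem:count} shows that $T$ is a subsheaf of $E$. Its rank on $S'$ is one or two, so $c(T)$ is $3$ or $6$. Lemma \ref{lem:zero}(a) excludes $3$. Thus $E/T\in\cK$ has support of dimension at most one, and it vanishes by Lemma \ref{lem:zero}(b). We conclude by Lemma \ref{lem:criterion}(b).
\end{proof}

\subsection{The moduli space}

The last step is the same for twisted cubics and for lines.

\begin{lem}\label{lem:moduli}
Let $v$ be a primitive class. Let $u\colon X\to M$ be a surjection with connected fibers between smooth projective varieties, with $\dim M=v^2+2$. Let $\cG\in\Db(Y\times X)$ be a family of $\sigma$-stable objects of $\Ku(Y)$ of class $v$ and of the same phase. Suppose that $\cG_x\cong\cG_{x'}$ if and only if $u(x)=u(x')$. Then every point of $M_\sigma(v)$ is some $\cG_x$, and $M_\sigma(v)\cong M$.
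\end{lem}

\begin{proof}
Choose a $v$-generic $\tau$ in a chamber for $v$ whose closure contains $\sigma$. Stability of an object of class $v$ is an open condition and is constant on chambers \cite[Section 9]{Bri08}. So every $\sigma$-stable object of class $v$ is $\tau$-stable, and $\cG$ defines a morphism $X\to M_\tau(v)$ with the same fibers as $u$. Since $u_*\cO_X=\cO_M$, it descends to an injective morphism $M\to M_\tau(v)$. By Theorem \ref{thm:moduli}, both varieties are smooth, projective, connected and of the same dimension. The morphism is therefore bijective, and an isomorphism by Zariski's main theorem. In particular, every point of $M_\tau(v)$ is some $\cG_x$, hence is $\sigma$-stable. So $M_\sigma(v)=M_\tau(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every $F'_C$ is $\sigma$-stable of phase $0$. For aCM curves this is Proposition \ref{prop:acm}. For non-CM curves it follows from (C2) and Propositions \ref{prop:point} and \ref{prop:line}. Apply the kernel of $\pr$, relatively over $M_3$, to the family of the objects $\cI_{C/Y}(2)[-1]$. By (C2), we obtain a family on $Y\times M_3$ with fibers $F'_C$. The class $2\lambda_1+\lambda_2$ has square $6$, so it is primitive. By (C3), Lemma \ref{lem:moduli} applies to $u\colon M_3\to M_Y$.
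\end{proof}

\section{Stability for lines and the Fano variety}\label{sec:lines}

Here $Y$ is any smooth cubic fourfold. For a line $\ell\subset Y$, the object $P_\ell=\pr(\cI_\ell)$ has class $\lambda_1+\lambda_2$ and fits into a triangle
\[\cO_Y(-1)[1]\to P_\ell\to\cI_\ell\]
(see \cite[Section 6.3]{LLMS}). Its image in $\cK$ has the smallest possible nonzero rank in absolute value, and the lemmas of the previous section apply again.

\begin{proof}[Proof of Theorem \ref{thm:lines}]
By Proposition \ref{prop:line} we may take $L$ disjoint from $\ell$. Put $E=\Xi(P_\ell)$. By \eqref{eq:values} there is a triangle
\[\cB_{-1}[1]\to E\to\pi_*\big(\cE(h)|_\ell\big),\]
whose last term is a sheaf supported on a line. So $E\in\cK\cap\cC$ and $r(E)=-4$.

Take $0\to T\to E\to Q\to0$ as in Lemma \ref{lem:criterion}(a). Since $r(Q)\ge0$, we have $r(T)\le-4$. By Lemma \ref{lem:count}, the object $Q$ is a quotient sheaf of $\cH^0(E)$, so it vanishes by Lemma \ref{lem:zero}(b). Hence $E\in\cA$.

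Let $0\ne A\subsetneq E$ in $\cA$. As $\Hom(\cC[1],\cC)=0$, Lemma \ref{lem:zero}(c) gives $r(A)<0$. Ranks in $\cA$ are non-positive multiples of $4$, so $r(E/A)=0$. Thus $E/A$ has phase $1$, whereas $E$ has phase less than $1$. This proves that $P_\ell$ is $\sigma$-stable.

Projecting the universal ideal sheaf gives a family of the objects $P_\ell$ over $F_Y$. They are pairwise non-isomorphic, since $\cH^0(P_\ell)=\cI_\ell$. As $(\lambda_1+\lambda_2)^2=2$, we conclude by Lemma \ref{lem:moduli}, applied to the identity of $F_Y$.
\end{proof}

\end{document}
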